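\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Two-weight inequalities on Morrey spaces]
{An elementary proof of Tanaka's two-weight theorem on Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Tanaka found one necessary condition and three sufficient conditions
for the Hardy--Littlewood maximal operator to be bounded between two
weighted Morrey spaces. We give a short, self-contained proof of his
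theorem. Necessity follows by testing on the solution of a minimum
problem, without the duality theory of Morrey spaces. The three
sufficiency statements follow from one pointwise inequality, without
shifted grids, principal cubes or any maximal theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Our aim is to prove the main theorem of \cite{Ta}, on the
Hardy--Littlewood maximal operator in weighted Morrey spaces, using only
basic integration theory.

Cubes in $\R^n$ are half-open and parallel to the axes. We write $l(Q)$
for the side length of $Q$, $|Q|$ for its volume, and $tQ$ for the
concentric cube of side $t\,l(Q)$. A weight is a locally integrable
function $w\ge0$ which is not zero a.e., and $w(E)=\int_Ew\,dx$. For
$0<p<\infty$ and $0<\lm<n$, the weighted Morrey space $L^{p,\lm}(w)$ is
given by the quantity
$$
\|f\|_{L^{p,\lm}(w)}
=\sup_Q\Bigl(\frac1{l(Q)^{\lm}}\int_Q|f|^pw\,dx\Bigr)^{1/p};
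$$
we omit $w$ when $w=1$. The maximal operator and its restriction to a
cube $S$ are
$$
Mf(x)=\sup_Q1_Q(x)\fint_Q|f|\,dy,
\qquad
M_Sf(x)=\sup_{Q\subset S}1_Q(x)\fint_Q|f|\,dy.
$$
A weight $b$ is in $A_1$ if $Mb$ is a.e.\ at most a constant multiple
of $b$. In that case $0<b<\infty$ a.e.

On Lebesgue spaces, the weights for $M$ were characterized by
B.~Muckenhoupt \cite{Mu}, and the pairs of weights by E.~Sawyer
\cite{Saw}. For Morrey spaces, H.~Tanaka \cite{Ta} showed that a
condition of Muckenhoupt type is necessary, and that it becomes
sufficient when any one of three local conditions is added
(Theorem~\ref{thm3.1} below). Related later results are in
\cite{Ta2,NST,DR,Le}. Whether the Muckenhoupt-type condition alone
suffices for one weight is listed as open in \cite{Le}, and we do not
address that question.

The proof of necessity in \cite{Ta} passes through block spaces. It uses
their duality with Morrey spaces, their Fatou property \cite{ST}, their
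identification with a space of Adams and Xiao \cite{AX1,AX2}, and a
capacitary estimate from \cite{OV}. The proof of sufficiency uses shifted
dyadic grids, a linearization of $M$, duality, principal cubes and the
weighted dyadic maximal theorem. We replace these two chains of arguments
by two observations.

\begin{itemize}
\item Minimize $\int_Q(\phi v)^{1-p'}\,dx$ over convex combinations
$\phi$ of the functions $l(R)^{-\lm}1_R$. The first-order condition at the
minimum is a Morrey bound for $(\phi v)^{1-p'}1_Q$
(Lemma~\ref{lem2.4}). Testing on this function, as Muckenhoupt did with
$v^{1-p'}1_Q$, gives necessity.
\item The function $(M_Sf)^p$ lies pointwise below a positive combination
of the $p$-th powers of Sawyer's testing functions, with controlled
coefficients (Lemma~\ref{lem3.2}). Each sufficient condition then follows
from Minkowski's or H\"older's inequality.
\end{itemize}

Several ideas are borrowed. The separation of large and small cubes is
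taken from \cite{Ta}, and the $A_1$ weights in Lemma~\ref{lem2.3} are
comparable to those used there. Lemma~\ref{lem2.2} is a special case of
the sublinearity of the dyadic Choquet integral \cite{Ad}. A diagonal
argument on dyadic coefficients appears in \cite{ST}, and the use of an
extremal density is familiar from factorization theory \cite{Ma}. The
closest relative of Lemma~\ref{lem3.2} is D.~Cruz-Uribe's proof of
Sawyer's theorem \cite{CU}; see also \cite{Cu} for the dyadic case. In
particular, tripled dyadic cubes and averages normalized by the measure
of an enlarged cube are known devices \cite{CU,NTV}, and the truncation
in that lemma is the one of Wiener and Marcinkiewicz. Its pointwise form
lets us dispense with linearization, interpolation and Carleson
embedding. No result from these papers is assumed below.

Throughout, $1<p<\infty$, $p'=p/(p-1)$ and $0<\lm<n$. The constants $C$
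may vary, and depend only on $n$ and the exponents involved.

\section{A dual extremal problem}\label{sec2}
Here we construct the test function needed for necessity. The Hausdorff
content $H^{\lm}(E)$ is the infimum of $\sum_jl(Q_j)^{\lm}$ over all
countable coverings of $E$ by cubes $Q_j$. For $\psi\ge0$ put
$$
\int\psi\,dH^{\lm}=\int_0^\infty H^{\lm}(\{\psi>t\})\,dt.
$$
Summing over a covering gives
$\int_E|F|\,dx\le\|F\|_{L^{1,\lm}}H^{\lm}(E)$. Taking $E=\{\psi>t\}$ and
integrating in $t$, we get
\begin{equation}\label{2.1}
\int|F|\psi\,dx\le\|F\|_{L^{1,\lm}}\int\psi\,dH^{\lm}.
\end{equation}

\begin{definition}[\cite{AX2,Ta}]\label{def2.1}
Let $\cB_{\lm}$ consist of the weights $b\in A_1$ with
$\int b\,dH^{\lm}\le1$, and set
$$
\|g\|_{H^{p',\lm}}
=\inf_{b\in\cB_{\lm}}\Bigl(\int|g|^{p'}b^{1-p'}\,dx\Bigr)^{1/p'}.
$$
\end{definition}

For a weight $v$, \eqref{2.1} gives
\begin{equation}\label{2.2}
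\int|f|^pbv\,dx\le\|f\|_{L^{p,\lm}(v)}^p,\qquad b\in\cB_{\lm}.
\end{equation}
Hence, by H\"older's inequality,
\begin{equation}\label{2.3}
\int_Q|f|\,dx\le\|f\|_{L^{p,\lm}(v)}\|v^{-1/p}1_Q\|_{H^{p',\lm}}
\end{equation}
whenever the last factor is finite.

Fix a cube $S$. Let $\cD$ be the standard dyadic grid, translated and
dilated so that $S\in\cD$, and let $\cD(S)=\{R\in\cD:R\subset S\}$. We
shall use the following covering property.

\begin{enumerate}
\item[(G)] A cube $Q$ meets at most $2^n$ cubes $R\in\cD$ with
$l(Q)\le l(R)<2l(Q)$. They cover $Q$, and each satisfies $Q\subset3R$.
If $l(Q)\le l(S)$, those which meet $S$ belong to $\cD(S)$.
\end{enumerate}

\begin{lemma}\label{lem2.2}
If $\psi=\sum_{P\in\cD}a_P1_P$ with $a_P\ge0$, then
$\int\psi\,dH^{\lm}\le\sum_Pa_Pl(P)^{\lm}$.
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Then
$t_P=\sum_{P'\supsetneq P}a_{P'}$ is finite and tends to $0$ as
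$l(P)\to\infty$. As $P$ runs through the cubes of $\cD$ containing $x$,
the intervals $I_P=[t_P,t_P+a_P)$ are consecutive and cover
$(0,\psi(x))$. So for $t>0$ the cubes $P$ with $t\in I_P$ cover
$\{\psi>t\}$, and
$H^{\lm}(\{\psi>t\})\le\sum_Pl(P)^{\lm}1_{I_P}(t)$. Integrate in $t$.
\end{proof}

Put $e_R=l(R)^{-\lm}1_R$ and consider the convex set
$$
K(S)=\Bigl\{\sum_{R\in\cD(S)}c_Re_R:\ c_R\ge0,\ \sum_Rc_R\le1\Bigr\}.
$$
It is compact in $L^1(S)$. Indeed, any sequence in $K(S)$ has a
subsequence along which every coefficient converges, and the limits again
have sum at most $1$. This subsequence converges in $L^1$, because the
cubes with $l(R)<\delta$ contribute at most $\delta^{n-\lm}$ to the norm
and only finitely many cubes remain.

\begin{lemma}\label{lem2.3}
For each nonzero $\phi\in K(S)$ there is $b\in\cB_{\lm}$ with
$\phi\le Cb$.
\end{lemma}

\begin{proof}
Let $\beta=(\lm+n)/2$ and $\omega(x)=(1+|x|)^{-\beta}$. Then
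$M\omega\le C\omega$. To see this, let $Q\ni x$ have diameter $d$. If
$2d\le1+|x|$, then $\omega\le2^{\beta}\omega(x)$ on $Q$. Otherwise
$Q\subset\{|y|<3d\}$, and $\beta<n$ gives
$\fint_Q\omega\le Cd^{-\beta}\le C\omega(x)$.

Write $\phi=\sum_Rc_Re_R$, let $x_R$ be the center of $R$, and define
$$
\psi(x)=\sum_Rc_R\,l(R)^{-\lm}\,\omega\Bigl(\frac{x-x_R}{l(R)}\Bigr).
$$
Then $\psi>0$, $M\psi\le C\psi$, and
$$
\phi\le C\psi\le C\sum_Rc_R\,l(R)^{-\lm}\sum_{k\ge0}2^{-k\beta}1_{2^kR}.
$$
Cover each $2^kR$ by at most $2^n$ cubes of $\cD$ of the same size.
Lemma~\ref{lem2.2} yields
$$
\int\psi\,dH^{\lm}\le C\sum_Rc_R\sum_{k\ge0}2^{-k(\beta-\lm)}\le C_0,
$$
where $C_0$ depends only on $n$ and $\lm$. By \eqref{2.1} with $F$ the
indicator of a cube, $\psi$ is locally integrable. Take $b=\psi/C_0$.
\end{proof}

For a weight $w$ and $\phi\in K(S)$, set
$$
\Phi_w(\phi)=\int_S(\phi w)^{1-p'}\,dx\in(0,\infty].
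$$
By Fatou's lemma along a.e.\ convergent subsequences, $\Phi_w$ is lower
semicontinuous on $K(S)$.

\begin{lemma}\label{lem2.4}
Let $w$ be a weight with $\inf w>0$. Then there is $\phi\in K(S)$ such
that $\sg=(\phi w)^{1-p'}1_S$ satisfies
$$
0<\sg(S)<\infty,\qquad\|\sg\|_{L^{p,\lm}(w)}^p\le4^n\sg(S).
$$
\end{lemma}

\begin{proof}
Let $\phi$ minimize $\Phi_w$ on the compact set $K(S)$. Then
$0<\sg(S)=\Phi_w(\phi)\le\Phi_w(e_S)<\infty$, so $\phi>0$ a.e.\ on $S$.
For $R\in\cD(S)$ and $t>0$, compare $\phi$ with
$(\phi+te_R)/(1+t)\in K(S)$. Minimality gives
$$
\int_S\frac{\phi^{1-p'}-(\phi+te_R)^{1-p'}}{t}\,w^{1-p'}\,dx
\le\frac{1-(1+t)^{1-p'}}{t}\,\sg(S).
$$
The integrand is nonnegative. Let $t\to0$, apply Fatou's lemma and divide
by $p'-1$. Since $\phi^{-p'}w^{1-p'}=\sg^pw$ on $S$, the result is
$$
\frac1{l(R)^{\lm}}\int_R\sg^pw\,dx\le\sg(S),\qquad R\in\cD(S).
$$
The same bound, with the factor $4^n$, follows for any cube $Q$: use (G)
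if $l(Q)\le l(S)$, and the case $R=S$ otherwise.
\end{proof}

\section{Two-weight norm inequalities}\label{sec3}
We now state Theorem 3.1 of \cite{Ta}, numbered as in the arXiv version.

\begin{theorem}[Tanaka]\label{thm3.1}
Let $1<p<\infty$, $0<q<\infty$ and $0<\lm<n$, and let $u,v$ be weights.
For $b\in\cB_{\lm}$ write $\sg_b=(bv)^{-p'/p}=(bv)^{1-p'}$. In the
following conditions $c_1,\dots,c_5$ are positive constants.

\begin{enumerate}
\item[{\rm(a)}] For all $f\in L^{p,\lm}(v)$,
$$
\|Mf\|_{L^{q,\lm}(u)}\le c_1\|f\|_{L^{p,\lm}(v)}.
$$
\item[{\rm(b)}] For all cubes $Q$,
$$
\frac1{|Q|}\|u^{1/q}1_Q\|_{L^{q,\lm}}\|v^{-1/p}1_Q\|_{H^{p',\lm}}\le c_2.
$$
\item[{\rm(c)}] For all cubes $Q_0$,
$$
\inf_{b\in\cB_{\lm}}\sup_{Q\subset Q_0}\frac1{\sg_b(Q)^{1/p}}
\Bigl(\int_QM[\sg_b1_Q]^qu\,dx\Bigr)^{1/q}\le c_3\,l(Q_0)^{\lm/q}.
$$
\item[{\rm(d)}] For some $a>1$ and all cubes $Q_0$,
$$
\inf_{b\in\cB_{\lm}}\sup_{Q\subset Q_0}\frac{u(Q)^{1/q}}{|Q|^{1/p}}
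\Bigl(\fint_Q\sg_b^a\,dx\Bigr)^{1/(ap')}\le c_4\,l(Q_0)^{\lm/q}.
$$
\item[{\rm(e)}] With $1/q=1/r+1/p$, for all cubes $Q_0$,
$$
\inf_{b\in\cB_{\lm}}
\Bigl(\int_{Q_0}M[\sg_b]^ru^{r/q}\sg_b^{-r/p}\,dx\Bigr)^{1/r}
\le c_5\,l(Q_0)^{\lm/q}.
$$
\end{enumerate}
The following implications hold.
\begin{enumerate}
\item[{\rm(I)}] {\rm(a)} gives {\rm(b)}, with $c_2\le Cc_1$.
\item[{\rm(II)}] If $p\le q$, then {\rm(b)} and {\rm(c)} give {\rm(a)},
with $c_1\le C(c_2+c_3)$.
\item[{\rm(III)}] If $p\le q$, then {\rm(b)} and {\rm(d)} give {\rm(a)},
with $c_1\le C(c_2+c_4)$.
\item[{\rm(IV)}] If $q<p$, then {\rm(b)} and {\rm(e)} give {\rm(a)},
with $c_1\le C(c_2+c_5)$.
\end{enumerate}
\end{theorem}

As in Sawyer's condition, finiteness of $\sg_b(Q)$ is part of (c): the
quotient there is read as $\infty$ if $\sg_b(Q)=\infty$. Elsewhere
$0\cdot\infty=0$. In (III) the constant depends on $a$.

\subsection{Proof of Theorem \ref{thm3.1} (I)}\label{ssec3.1}
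Fix a cube $S$ and let $U=|S|^{-1}\|u^{1/q}1_S\|_{L^{q,\lm}}$. We may
assume $U>0$. For $\eps>0$, take $\phi$ and $\sg$ from Lemma~\ref{lem2.4}
with $w=v+\eps$. Since $M\sg\ge\sg(S)/|S|$ on $S$, (a) gives
$$
U\sg(S)\le\|M\sg\|_{L^{q,\lm}(u)}\le c_1\|\sg\|_{L^{p,\lm}(v)}
\le4^{n/p}c_1\sg(S)^{1/p}.
$$
Thus $U<\infty$ and
$\Phi_{v+\eps}(\phi)=\sg(S)\le A:=(4^{n/p}c_1/U)^{p'}$.

The sets $\{\phi\in K(S):\Phi_{v+\eps}(\phi)\le A\}$ are therefore
nonempty. They are compact and shrink as $\eps\downarrow0$, so they have
a common element $\phi$, which is nonzero. By monotone convergence,
$\Phi_v(\phi)\le A$. With $b$ from Lemma~\ref{lem2.3},
$$
\|v^{-1/p}1_S\|_{H^{p',\lm}}
\le\Bigl(\int_S(bv)^{1-p'}\,dx\Bigr)^{1/p'}
\le CA^{1/p'}\le\frac{Cc_1}{U}.
$$
This is (b). \qed

\subsection{Proof of Theorem \ref{thm3.1} (II)}\label{ssec3.2}
The next lemma, and the reduction after it, serve all three remaining
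parts. We write $\fint_Qh\,d\sg=\sg(Q)^{-1}\int_Qh\sg\,dx$.

\begin{lemma}\label{lem3.2}
Let $1\le s<p$ and let $S$ be a cube. Let $\sg$ be integrable and a.e.\
positive on $3S$, and let $h\ge0$ with $h\sg\in L^1(S)$. There are
countably many cubes $Q_j\subset3S$ and functions $h_j\ge0$ such that
$\sum_jh_j^s\le Ch^p$ and
\begin{equation}\label{3.1}
M_S[h\sg]^p\le C\sum_j\Bigl(\fint_{Q_j}h_j\,d\sg\Bigr)^s
M[\sg1_{Q_j}]^p\,1_{Q_j}.
\end{equation}
\end{lemma}

\begin{proof}
For $k\in\Z$, let $\cF_k$ be the family of maximal cubes $P\in\cD(S)$
with
\begin{equation}\label{3.2}
\int_Ph\sg\,dx>2^{k+1}\sg(3P).
\end{equation}
The indices $j$ are the pairs $(k,P)$ with $P\in\cF_k$, and we put
$$
Q_j=3P,\qquad h_j=2^{k(p-s)/s}\,h\,1_{P\cap\{h>2^k\}}.
$$
The cubes of $\cF_k$ are disjoint, so
$$
\sum_jh_j^s\le h^s\sum_{k:\,2^k<h}2^{k(p-s)}\le Ch^p.
$$
The set $P\cap\{h\le2^k\}$ contributes at most $2^k\sg(3P)$ to the
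integral in \eqref{3.2}. Hence
\begin{equation}\label{3.3}
\Bigl(\fint_{Q_j}h_j\,d\sg\Bigr)^s\ge2^{k(p-s)}2^{ks}=2^{kp}.
\end{equation}

Now let $x\in Q\subset S$ with $\int_Qh\sg\,dx>0$. By (G) there is
$R\in\cD(S)$ with $x\in3R$ and $\fint_Qh\sg\le4^n\fint_Rh\sg$. Choose $k$
so that
$$
2^{k+1}\sg(3R)<\int_Rh\sg\,dx\le2^{k+2}\sg(3R).
$$
Then $R$ lies in some $P\in\cF_k$, and so $x\in3R\subset3P$. Therefore
$$
\fint_Qh\sg\,dy\le C2^k\fint_{3R}\sg\,dy\le C2^kM[\sg1_{3P}](x).
$$
By \eqref{3.3}, the $p$-th power of the left side is at most $C$ times
the term $j=(k,P)$ of the sum in \eqref{3.1}, evaluated at $x$. Take the
supremum over $Q$.
\end{proof}

\noindent{\bf Reduction to a local estimate.}\ \
Assume (b), and let $f\ge0$ with $\|f\|_{L^{p,\lm}(v)}\le1$. Every cube
lies in a cube on which $u$ is not zero a.e., so (b) makes
$\|v^{-1/p}1_Q\|_{H^{p',\lm}}$ finite for all $Q$. Thus $v>0$ a.e., and
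$f$ is locally integrable by \eqref{2.3}.

Fix a cube $Q_0$ with $u(Q_0)>0$; other cubes do not contribute to the
norm in (a). Put $S=3Q_0$. A cube $Q$ which meets $Q_0$ satisfies
$Q\subset S$ or $Q_0\subset3Q$. In the second case, \eqref{2.3} and (b)
give
$$
\Bigl(\frac{u(Q_0)}{l(Q_0)^{\lm}}\Bigr)^{1/q}\fint_Qf\,dx
\le3^n\|u^{1/q}1_{3Q}\|_{L^{q,\lm}}\fint_{3Q}f\,dx\le3^nc_2.
$$
Consequently,
\begin{equation}\label{3.4}
\frac1{l(Q_0)^{\lm}}\int_{Q_0}(Mf)^qu\,dx
\le(3^nc_2)^q+\frac1{l(Q_0)^{\lm}}\|M_Sf\|_{L^q(u)}^q.
\end{equation}

Apply whichever of (c), (d), (e) is assumed to the cube $3S$. With $c_i$
its constant, choose $b\in\cB_{\lm}$ for which the quantity under the
infimum is at most
$$
T=2c_i\,l(3S)^{\lm/q}=2\cdot9^{\lm/q}c_i\,l(Q_0)^{\lm/q}.
$$
By \eqref{3.4}, each of (II)--(IV) will follow from
\begin{equation}\label{3.5}
\|M_Sf\|_{L^q(u)}\le CT.
\end{equation}
Write $\sg=\sg_b$. We have $0<\sg<\infty$ a.e., and
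$\int f^pbv\,dx\le1$ by \eqref{2.2}. Moreover $\sg(3S)<\infty$. This is
part of (c). Since $u(3S)>0$, it also follows from (d), which makes
$\sg^a$ integrable on $3S$, and from (e), which excludes
$M\sg\equiv\infty$.

Apply Lemma~\ref{lem3.2} with $s=1$ and $h=f/\sg$, and let
$\alpha_j=\fint_{Q_j}h_j\,d\sg$. As $h^p\sg=f^pbv$, we obtain
\begin{equation}\label{3.6}
(M_Sf)^p\le C\sum_j\alpha_jM[\sg1_{Q_j}]^p\,1_{Q_j},
\qquad
\sum_j\alpha_j\sg(Q_j)\le C.
\end{equation}

\noindent{\bf The estimate under (c).}\ \
Since $q/p\ge1$, we can apply Minkowski's inequality in $L^{q/p}(u)$ to
\eqref{3.6}. Together with (c) it gives
$$
\|M_Sf\|_{L^q(u)}^p
\le C\sum_j\alpha_j\Bigl(\int_{Q_j}M[\sg1_{Q_j}]^qu\,dx\Bigr)^{p/q}
\le CT^p\sum_j\alpha_j\sg(Q_j)\le CT^p.
$$
This proves \eqref{3.5}, and hence (II). \qed

\subsection{Proof of Theorem \ref{thm3.1} (III)}\label{ssec3.3}
Let $s=1+(p-1)/a$. Then $1<s<p$, $\sg^a=(bv)^{1-s'}$ and
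$s-1=p/(ap')$. For $g\ge0$ and $Q\subset3S$, H\"older's inequality and
(d) give
$$
u(Q)^{p/q}\Bigl(\fint_Qg\,dx\Bigr)^s
\le\frac{u(Q)^{p/q}}{|Q|}\Bigl(\fint_Q\sg^a\,dx\Bigr)^{s-1}\int_Qg^sbv\,dx
\le T^p\int g^sbv\,dx.
$$
Use Lemma~\ref{lem3.2} with this $s$, with $h=f$, and with the constant
$1$ in place of $\sg$. Since $M[1_{Q_j}]\le1$, Minkowski's inequality in
$L^{q/p}(u)$ yields
\begin{align*}
\|M_Sf\|_{L^q(u)}^p
&\le C\sum_ju(Q_j)^{p/q}\Bigl(\fint_{Q_j}h_j\,dx\Bigr)^s\\
&\le CT^p\int\sum_jh_j^s\,bv\,dx\le CT^p\int f^pbv\,dx\le CT^p.
\end{align*}
This proves \eqref{3.5}, and hence (III). \qed

\subsection{Proof of Theorem \ref{thm3.1} (IV)}\label{ssec3.4}
Return to \eqref{3.6} and put $G=\sum_j\alpha_j1_{Q_j}$. Then $G$
vanishes outside $3S$, $\int G\sg\,dx\le C$, and
$M_Sf\le C\,M[\sg]\,G^{1/p}$. By H\"older's inequality with
$1/q=1/r+1/p$, and by (e),
$$
\|M_Sf\|_{L^q(u)}
\le C\Bigl(\int_{3S}M[\sg]^ru^{r/q}\sg^{-r/p}\,dx\Bigr)^{1/r}
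\Bigl(\int G\sg\,dx\Bigr)^{1/p}\le CT.
$$
This proves \eqref{3.5}, and hence (IV). \qed

\end{document}
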